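\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\ok}{\mathcal{O}}
\newcommand{\oh}{\widehat{\mathcal{O}}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\K}{\mathrm{Kiss}}

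\begin{document}

\title{Congruence hyperbolic manifolds with many systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 6$, we show that every closed congruence hyperbolic $n$-manifold of the first type has congruence coverings with at least $\vol^{1+\beta_n-\epsilon}$ systoles, where $\beta_n=\frac{12(n-1)}{(n+1)(3n+14)}\sim\frac4n$. We also treat $n=4,5$. This improves the value $\frac{1}{3n(n+1)}$ of D\'oria, Freire and Murillo. The coverings are not principal: they are defined by rank-metric codes. We then prove that the order $\frac1n$ is optimal among all congruence coverings.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic $n$-manifold, that is, a compact quotient of $\HS^n$ by a discrete torsion-free group of isometries. Its shortest closed geodesics are its \emph{systoles}. We write $\sys(M)$ for their length. The \emph{kissing number} $\K(M)$ counts them, with orientation. This article is about how large $\K(M)$ can be, compared to $\vol(M)$, when $M$ is defined by congruence conditions.

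Extending work of Parlier on surfaces \cite{Par13}, Fortier Bourque and Petri \cite[Theorem 1.1]{FBP22} proved that
\begin{equation}\label{eq:FBP}
\K(M)\leq A_n\,\vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)},
\end{equation}
where $A_n$ depends only on $n$. It follows that the kissing number is subquadratic in the volume. In the other direction, Schmutz Schaller \cite{Sch97} found congruence surfaces with $\vol^{4/3-\epsilon}$ systoles, and D\'oria and Murillo \cite{DM21} obtained superlinear growth for cusped $3$-manifolds.

Higher dimensions were reached by D\'oria, Freire and Murillo \cite{DFM24}; see also the survey \cite{Mur26}. For each $n$, their main theorem provides a closed arithmetic manifold of the first type with congruence coverings $M_j$ of unbounded degree such that
\begin{equation}\label{eq:DFM}
\K(M_j)\geq C\,\frac{\vol(M_j)^{1+\frac{1}{3n(n+1)}}}{\log\vol(M_j)}.
\end{equation}
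For $n=3$ they obtain the exponent $4/3$. They ask whether $\frac1{3n(n+1)}$ can be replaced by a positive constant independent of $n$, for some sequence of closed hyperbolic $n$-manifolds \cite[Question 2]{DFM24}.

We determine the correct order of magnitude of this exponent for congruence coverings. Put
\[
\beta_4=\frac3{10},\qquad \beta_5=\frac27,\qquad \beta_n=\frac{12(n-1)}{(n+1)(3n+14)}\quad\text{for } n\geq6 .
\]
The arithmetic terminology is recalled in Section \ref{sec:prelim}.

\begin{theoremletter}\label{thm:A}
Let $n\geq4$, and let $M$ be a closed congruence hyperbolic $n$-manifold of the first type. There is $C>0$ with the following property. For every $\epsilon>0$ and every sufficiently large $v$, there is a congruence covering $M_v\to M$ such that $v/C\leq\vol(M_v)\leq v$ and
\[
\K(M_v)\geq v^{1+\beta_n-\epsilon}.
\]
\end{theoremletter}

For instance, in dimension $10$ the exponent $1+\frac1{330}$ of \eqref{eq:DFM} becomes $1+\frac{27}{121}-\epsilon$. The theorem applies to every cocompact commensurability class of the first type, and to all large volumes.

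Murillo \cite{Mur19} showed that principal congruence coverings satisfy $\sys\geq\frac{8}{n(n+1)}\log\vol-O(1)$, and the appendix of that paper shows that the constant is sharp. Our coverings have a larger constant for every $n\geq5$, by a factor that tends to $2$.

\begin{theoremletter}\label{thm:B}
The coverings in Theorem \ref{thm:A} satisfy
\[
\sys(M_v)=\frac{4\beta_n}{n-1}\log\vol(M_v)+O(1).
\]
For $n\geq6$ the constant is $\frac{48}{(n+1)(3n+14)}$.
\end{theoremletter}

The construction rests on the following observation. The quotient $\Gamma(q)/\Gamma(q^2)$ of two principal congruence subgroups is an additive group of alternating matrices. An element of $\Gamma(q)$ that is shorter than the systoles of $\Gamma(q^2)$ gives a matrix of rank at most $6$. By a theorem of Delsarte and Goethals \cite{DG75} in coding theory, $O(n)$ linear conditions exclude all nonzero matrices of such a small rank, while passing to $\Gamma(q^2)$ takes $n(n+1)/2$ conditions. We therefore obtain a group with the systolic length of $\Gamma(q^2)$ and with little more than the square root of its index. To produce systoles we use squares of elements with a given trace, as in \cite{Sch97}. We count them with Siegel's mass formula in the whole manifold, whereas the count in \cite{DFM24} starts from one totally geodesic surface.

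Our last result concerns arbitrary congruence coverings, regular or not, of any level.

\begin{theoremletter}\label{thm:C}
Let $n\geq30$, and let $M$ be as in Theorem \ref{thm:A}. There is $C>0$ such that every congruence covering $M'\to M$ satisfies
\[
\sys(M')\leq\frac{128}{(n-21)^2}\log\vol(M')+C
\]
and
\[
\K(M')\leq C\,\vol(M')^{1+\frac{64(n-1)}{(n-21)^2}}.
\]
\end{theoremletter}

Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:C} in Section \ref{sec:upper}.

\medskip
\noindent\textbf{Comments and an open question.}
Let $1+\beta(M)$ be the upper limit of $\log\K(M')/\log\vol(M')$ over the congruence coverings $M'$ of $M$. Theorems \ref{thm:A} and \ref{thm:C} give, uniformly in $M$ as $n\to\infty$,
\[
\frac{4-o(1)}{n}\leq\beta(M)\leq\frac{64+o(1)}{n}.
\]
So the question of D\'oria, Freire and Murillo has a negative answer in the setting of their main theorem. Theorem \ref{thm:C} says nothing about coverings that are not congruence. We have not been able to close the gap between the two constants, and we expect the lower one to be correct.

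\begin{question}
Does $n\beta(M)$ tend to $4$ as $n\to\infty$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq4$ and $\delta=n(n+1)/2$. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $M$ and on $\epsilon$.

\subsection{Clifford algebras and the Spin group}
Let $k\subset\R$ be a totally real number field of degree $d\geq2$, with ring of integers $\ok$. The letter $\sigma$ always denotes one of the other $d-1$ embeddings of $k$, and $\N$ denotes the absolute norm. Let
\[
f=a_0x_0^2+\dots+a_nx_n^2,\qquad a_i\in\ok,
\]
have signature $(n,1)$, with every $f^\sigma$ positive definite. Put $V=k^{n+1}$ and $E=\ok^{n+1}$, with standard basis $e_0,\dots,e_n$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle x,x\rangle=f(x)$.

The Clifford algebra of $f$ is generated by $V$, with the relations $x^2=f(x)$. The ordered products $e_J$, for $J\subset\{0,\dots,n\}$, form a basis. This identifies it as a vector space with the exterior algebra of $V$, independently of the orthogonal basis. Let $*$ be the anti-involution that fixes $V$. The group $G=\Spin_f$ consists of the even elements $s$ with $ss^*=1$ and $sVs^*=V$. It has dimension $\delta$, and $G(\R)=\Spin(n,1)$ acts on $\HS^n$ with kernel $\{\pm1\}$. We write $\ell(s)$ for the translation length of a loxodromic element $s$.

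For an even element $s=\sum s_Je_J$, we use three pieces of data:
\begin{itemize}
\item the \emph{real part} $s_\R=s_\emptyset$;
\item the alternating matrix $A(s)$ with entries $s_{\{i,l\}}$ for $i<l$;
\item the numbers
\[
\nu_j(s)=\sum_{|J|=2j}s_J^2\prod_{i\in J}a_i .
\]
\end{itemize}
If $s^{(j)}$ is the component of $s$ of degree $2j$, then $\nu_j(s)=(s^{(j)}s^{(j)*})_\R$. Hence $\nu_j(s)$ does not depend on the orthogonal basis. We have $(ss^*)_\R=\sum_j\nu_j(s)$, and $\nu_j(s)^\sigma>0$ unless $s^{(j)}=0$. In particular $|s_\R^\sigma|\leq1$ for $s\in G(k)$.

For $x,y\in V$, the element $x\wedge y=xy-\langle x,y\rangle$ has square $D=\langle x,y\rangle^2-f(x)f(y)$. Suppose that $D>0$, $b\neq0$ and $t^2-b^2D=1$. Then
\begin{equation}\label{eq:translation}
s=t+b\,x\wedge y\ \text{ lies in } G,\quad\text{and}\quad\cosh\frac{\ell(s)}2=|t| .
\end{equation}
This element is a translation along the geodesic determined by the plane of $x$ and $y$.

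\subsection{Congruence manifolds of the first type}
Let $\Qq$ be the order of even elements with coefficients in $\ok$. Put $\Gamma=G(k)\cap\Qq$, and $\Gamma(\alpha)=\Gamma\cap(1+\alpha\Qq)$ for $0\neq\alpha\in\ok$. A closed hyperbolic manifold is a \emph{congruence manifold of the first type} if, for some $f$ as above, its fundamental group contains the image of some $\Gamma(\alpha)$. A \emph{congruence covering} is a covering with the same property for the same $f$. For $n\geq4$, compactness forces $d\geq2$, so this restriction loses nothing.

Let $\Af$ be the ring of finite adeles of $k$, and $\oh=\prod_\p\ok_\p$. By the strong approximation theorem \cite[Theorem 7.12]{PR94}, $G(k)$ is dense in $G(\Af)$.

\subsection{Representations of binary forms}\label{sec:siegel}
For a nonsingular symmetric $2\times2$ matrix $T$, let $X_T$ be the variety of pairs of vectors with Gram matrix $T$. Since $\dim V\geq5$, it has points over every $k_\p$. The Gram map is a submersion above $T$. So $X_T(k_\p)$ carries the quotient $\mu_{T,\p}$ of the Haar measures on pairs of vectors and on symmetric matrices, each normalized to give mass $1$ to the integral points.

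Call a matrix $T$ over $k$ \emph{admissible} if $\det T<0$ and every $T^\sigma$ is positive definite. In this case $X_T(k)\neq\emptyset$ by the Hasse--Minkowski theorem. Moreover $G(\Af)$ acts transitively on $X_T(\Af)$. This follows from Witt's theorem, from its integral form at almost all primes, and from the surjectivity of the local spinor norm in dimension at least $3$; see \cite{OM63}.

We need the following consequence of Siegel's mass formula; see \cite[Chapter IV]{Wei82} and \cite[Section 4]{BR95}.

\begin{theorem}[Siegel]\label{thm:siegel}
Fix $0\neq c\in\ok$. There is $C_0>0$ such that, for every admissible $T$ and every $\Gamma(c)$-invariant compact open set $B=\prod_\p B_\p\subset X_T(\Af)$,
\[
\#\,\Gamma(c)\backslash(X_T(k)\cap B)\geq C_0\,\N(\det T)^{\frac{n-2}2}\prod_\p\mu_{T,\p}(B_\p).
\]
\end{theorem}

Let us recall why the constant is uniform. Let $K$ be the closure of $\Gamma(c)$ in $G(\Af)$. By strong approximation, every $K$-orbit in $B$ contains a rational point $\xi$. For the same reason, the $\Gamma(c)$-orbits in $G(k)\xi\cap K\xi$ correspond to the double cosets
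\[
G_\xi(k)\backslash G_\xi(\Af)/(K\cap G_\xi(\Af)).
\]
The stabilizer $G_\xi$ is a totally definite spin group, with Tamagawa number $1$. So the number of double cosets is at least the inverse of the Tamagawa measure of $G_\xi(k\otimes\R)\times(K\cap G_\xi(\Af))$. Use on $G_\xi$ the quotient of the gauge forms of $G$ and $X_T$. The finite places then contribute to this inverse a fixed multiple of the measure of $K\xi$. The infinite places contribute a fixed multiple of $\N(\det T)^{(n-2)/2}$, because a real change of basis $g$ of the pair multiplies $\det T$ by $(\det g)^2$ and the gauge form of $X_T$ by $(\det g)^{n-2}$.

\section{Length inequalities in $\Spin(n,1)$}

Part (1) of the next proposition is \cite[Proposition 3.1]{DFM24}. The other two parts allow us to use the components of higher degree as well.

\begin{prop}\label{prop:length}
Let $s\in\Spin(n,1)$ be loxodromic, and let $j\geq1$.
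\begin{enumerate}
\item $|s_\R|\leq\cosh(\ell(s)/2)$.
\item $|\nu_j(s)|\leq\cosh\ell(s)$.
\item If $|J|=2j$, then $s_\R^{j-1}s_J$ is the Pfaffian of the principal submatrix of $A(s)$ indexed by $J$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a real orthogonal basis $u_0,\dots,u_n$ adapted to the axis and the rotation planes of $s$, with $f(u_0)=-1$ and $f(u_i)=1$ for $i\geq 1$. With $\ell=\ell(s)$,
\[
s=\pm\Big(\cosh\frac\ell2+\sinh\frac\ell2\,u_0u_1\Big)\prod_{i\geq1}\big(\cos\theta_i+\sin\theta_i\,u_{2i}u_{2i+1}\big).
\]
This gives (1). The squares of the coordinates of $s$ in this basis add up to $\cosh^2\frac\ell2+\sinh^2\frac\ell2=\cosh\ell$, which gives (2). Expanding the product, we see that $s_\R^{j-1}s^{(j)}$ is the $j$-th exterior power of $s^{(1)}$ divided by $j!$. In the basis $e_J$, this is (3).
\end{proof}

\section{Congruence subgroups with known systolic length}

\subsection{The level}\label{sec:level}
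Let $M$ be as in Theorem \ref{thm:A}. Fix a positive integer $c$, divisible by $72a_0\cdots a_n$, such that the image of $\Gamma(c)$ lies in $\pi_1(M)$. After replacing $c$ by a power, we may also assume the following.

\begin{itemize}
\item[$(*)$] Let $\p\mid c$, and let $T$ be a symmetric $2\times 2$ matrix over $\ok_\p$ with $\det T\in12\,\ok_\p^\times$. Then the set $X_T(k_\p)\cap(c^{-1}E_\p)^2$ has measure $\gg1$.
\end{itemize}
Indeed, these matrices form a compact set, above which the Gram map is a surjective submersion.

Put $\Lambda=\pm\Gamma(c)$ and $\Lambda(\alpha)=\Lambda\cap\Gamma(\alpha)$. The manifold $M_0=\Lambda\backslash\HS^n$ covers $M$ and has fundamental group $\Gamma(c)$. All elements of $\Lambda\setminus\{\pm1\}$ are loxodromic.

Only finitely many $\zeta\in\ok$ satisfy $|\zeta|<1$ and $|\zeta^\sigma|\leq2$ for all $\sigma$. Each nonzero one has a conjugate of absolute value greater than $1$. We can therefore fix a small $\eta>0$ such that $(1-2\eta)^{-12}\leq2$ and, for $\zeta\in\ok$,
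\begin{equation}\label{eq:eta}
|\zeta|<1\ \text{ and }\ |\zeta^\sigma|\leq(1-2\eta)^{-12}\text{ for all }\sigma\quad\Longrightarrow\quad\zeta=0.
\end{equation}
Our coverings are indexed by the large positive $\tau\in\ok$ such that
\begin{equation}\label{eq:tau}
\tau\equiv1+c^6\pmod{c^7},\qquad 1-2\eta\leq\tau^\sigma\leq1-\eta\ \text{ for all }\sigma .
\end{equation}
For large $Y$, there is such a $\tau$ in $[Y,2Y]$. To see this, note that the inequalities define a box of volume $\asymp Y$ in $k\otimes\R$. Multiplication by a suitable unit makes all its sides long, so it meets every coset of $c^7\ok$.

The number $\tau$ is coprime to $c$, and $\N(\tau)\asymp\tau$. Define $t$ and $L>0$ by
\[
t=\tau^6,\qquad\cosh\frac L2=2t^2-1 .
\]

The identity in the next lemma is the analogue for spin groups of the trace congruence of Buser and Sarnak \cite{BS94}; see \cite{Mur19} and \cite[Lemma 4.1]{DFM24}.

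\begin{lemma}\label{lem:real}
If $1\neq s\in\Gamma(\alpha)$, then $s_\R=1-\frac12\alpha^2\zeta$ with $0\neq\zeta\in\ok$. If $1\neq s\in\Lambda(t)$, then $\ell(s)\geq L$.
\end{lemma}

\begin{proof}
Write $s=1+\alpha u$ with $0\neq u\in\Qq$. The real part of the equation $ss^*=1$ gives the identity, with $\zeta=(uu^*)_\R$. We have $\zeta^\sigma>0$, so $\zeta\neq0$.

Since $c$ is even and coprime to $t$, we have $\Lambda(t)\subset\Gamma(2t)$. So a nontrivial $s\in\Lambda(t)$ has $s_\R=1-2t^2\zeta$ with $\zeta\neq0$. From $|s_\R^\sigma|\leq1$ we get
\[
0<\zeta^\sigma\leq(t^\sigma)^{-2}\leq(1-2\eta)^{-12}.
\]
By \eqref{eq:eta}, $|\zeta|\geq1$. Hence $|s_\R|\geq2t^2-1$, and Proposition \ref{prop:length}(1) applies.
\end{proof}

\subsection{Codes of alternating matrices}
Let $\Alt(R)\cong R^\delta$ be the module of alternating matrices of size $n+1$ over a ring $R$. The following lemma is a version of the construction of Delsarte and Goethals \cite{DG75}. We include its short proof.

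\begin{lemma}\label{lem:code}
Let $\F$ be a finite field. There are linear coordinates $\phi_1,\dots,\phi_\delta$ on $\Alt(\F)$ with the following property for every $j\geq1$. If $A$ has rank at most $2j$ and $\phi_i(A)=0$ whenever $i\leq j(n+1)$, then $A=0$.
\end{lemma}

\begin{proof}
Let $\F'$ be the extension of $\F$ of degree $n+1$, with Frobenius automorphism $\theta$, and identify $\Alt(\F)$ with $\bigwedge^2_\F\F'$. For $i,l\in\Z/(n+1)$, define an $\F$-linear map $b_{i,l}\colon\Alt(\F)\to\F'$ by
\[
b_{i,l}(x\wedge y)=\theta^i(x)\theta^l(y)-\theta^l(x)\theta^i(y).
\]
The $\theta^i$ are linearly independent over $\F'$, so the alternating matrix $(b_{i,l}(A))$ has the same rank as $A$. Also $b_{i+1,l+1}=\theta\circ b_{i,l}$.

Let $U_j$ be the common kernel of $b_{0,1},\dots,b_{0,j}$. These subspaces are nested, and $U_j$ has codimension at most $j(n+1)$. Take coordinates adapted to this chain. It remains to show that a nonzero $A\in U_j$ has rank greater than $2j$.

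Let $l>j$ be the least positive integer with $b_{0,l}(A)\neq0$. Then $b_{0,-l}(A)\neq0$ too, so $2l\leq n+1$. The principal submatrix of $(b_{i,i'}(A))$ with indices $0,\dots,2l-1$ has the form
\[
\begin{pmatrix}0&C\\-C^{\mathsf T}&0\end{pmatrix},
\]
where $C$ is triangular with nonzero diagonal entries. So $A$ has rank at least $2l$.
\end{proof}

By the Chinese remainder theorem, choose linear forms $\phi_i\colon\Alt(\ok)\to\ok$ that reduce to such coordinates modulo every prime $\p\mid\tau$. If $A\in\Alt(\ok)$ has rank at most $2j$ over $k$, and $m\geq1$, then
\begin{equation}\label{eq:code}
\tau^m\mid\phi_i(A)\ \text{ whenever } i\leq j(n+1)\quad\Longrightarrow\quad\tau^m\mid A .
\end{equation}
Indeed, suppose that the conclusion fails at $\p$. Divide $A$ by the largest possible power of a uniformizer of $\ok_\p$ and reduce modulo $\p$. The resulting nonzero matrix contradicts Lemma \ref{lem:code}.

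\subsection{The congruence subgroup $\Delta_\tau$}
Let $\Delta_\tau$ be the set of $s\in\Lambda(\tau^3)$ such that
\begin{align*}
\tau^6&\mid\phi_i(A(s))\quad\text{whenever } i\leq2(n+1),\\
\tau^4&\mid\phi_i(A(s))\quad\text{whenever } i\leq3(n+1).
\end{align*}

\begin{prop}\label{prop:index}
The set $\Delta_\tau$ is a group containing $\Lambda(t)$, and
\[
[\Lambda:\Delta_\tau]\asymp t^{(n-1)/\beta_n}.
\]
\end{prop}

\begin{proof}
Consider the map
\[
\psi\colon\Lambda(\tau^3)\to\Alt(\ok/\tau^3),\qquad\psi(s)=\tau^{-3}A(s).
\]
It is a homomorphism, because $(1+\tau^3u)(1+\tau^3u')\equiv1+\tau^3(u+u')$ modulo $\tau^6$. For $s\in\Lambda(\tau^3)$, Lemma \ref{lem:real} gives $s_\R\equiv1$ modulo $\tau^6$. Proposition \ref{prop:length}(3) then gives $\tau^6\mid s_J$ for $|J|\geq4$. Hence the kernel of $\psi$ is $\Lambda(\tau^6)=\Lambda(t)$.

The group $G$ is smooth and semisimple at the primes not dividing $c$. By strong approximation and the order formula for finite spin groups,
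\[
[\Lambda:\Lambda(\tau^m)]=|G(\ok/\tau^m)|=\N(\tau)^{(m-1)\delta}|G(\ok/\tau)|\asymp\N(\tau)^{m\delta}.
\]
Comparing orders, we see that $\psi$ is onto.

Put $\delta'=\min\{3(n+1),\delta\}$, and note that $\delta'\geq2(n+1)$. The set $\Delta_\tau$ is the preimage under $\psi$ of a subgroup defined by $2(n+1)$ coordinates modulo $\tau^3$ and $\delta'-2(n+1)$ further coordinates modulo $\tau$. Therefore $[\Lambda:\Delta_\tau]\asymp\tau^e$, where
\[
e=3\delta+4(n+1)+\delta'.
\]
This is $60$ for $n=4$, it is $84$ for $n=5$, and it is $\frac12(n+1)(3n+14)$ for $n\geq6$. In each case $e=6(n-1)/\beta_n$.
\end{proof}

\begin{prop}\label{prop:systole}
Every nontrivial $s\in\Delta_\tau$ satisfies $\ell(s)\geq L$.
\end{prop}

\begin{proof}
Since $-1\notin\Delta_\tau$, the element $s$ is loxodromic. If $A(s)$ has rank at most $4$, then $\tau^6\mid A(s)$ by \eqref{eq:code}. So $s\in\ker\psi=\Lambda(t)$, and Lemma \ref{lem:real} applies.

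If $A(s)$ has rank $6$, then $\tau^4\mid A(s)$ by \eqref{eq:code}, and we put $j=3$. If it has rank at least $8$, we use only that $\tau^3\mid A(s)$, and we put $j=4$. In both cases the principal Pfaffians of size $2j$ are divisible by $\tau^{12}=t^2$, and one of them is nonzero.

Now $s_\R$ is coprime to $\tau$, and $c\mid s_J$ for $J\neq\emptyset$. By Proposition \ref{prop:length}(3), the coefficients $s_J$ with $|J|=2j$ are divisible by $ct^2$ and do not all vanish. Thus $\nu_j(s)$ is a nonzero multiple of $c^2t^4$. Its conjugates $\nu_j(s)^\sigma$ lie in $(0,1]$. Proposition \ref{prop:length}(2) and the bound $(t^\sigma)^{2}\geq\frac12$ give
\[
\cosh\ell(s)\geq|\nu_j(s)|\geq\N(c^2t^4)\geq c^{2d}4^{1-d}t^4\geq8t^4 .
\]
On the other hand, $\cosh L=2(2t^2-1)^2-1<8t^4$.
\end{proof}

\section{Closed geodesics of a prescribed length}

We keep $t=\tau^6$ with $\tau$ as in \eqref{eq:tau}. In this section we prove the following count.

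\begin{prop}\label{prop:count}
For every $\epsilon>0$, the group $\Gamma(c)$ has $\gg t^{n-1-\epsilon}$ conjugacy classes of translations of the form \eqref{eq:translation} with real part $t$.
\end{prop}

Put $D=(t^2-1)/c^6$. By \eqref{eq:tau},
\[
D\in\ok,\qquad D\equiv12\pmod c,\qquad D>0>D^\sigma,\qquad\N(D)\asymp t^2 .
\]
As $72\mid c$, we have $D\in12\,\ok_\p^\times$ for every $\p\mid c$. The field $F=k(\sqrt D)$ has two real places and $d-1$ complex places. The order $R=\ok[\sqrt D]$ contains the unit $\lambda=t+c^3\sqrt D$, which has relative norm $1$.

\begin{lemma}\label{lem:forms}
Up to $\SL_2(\ok)$-equivalence, there are $\gg t^{1-\epsilon}$ admissible matrices over $\ok$ with determinant $-D$.
\end{lemma}

\begin{proof}
The Brauer--Siegel theorem for fields of fixed degree \cite[Chapter XVI]{Lan94} and the class number formula for orders \cite[Theorem I.12.12]{Neu99} give
\[
|\mathrm{Pic}(R)|\cdot\mathrm{Reg}(R)\gg|\mathrm{disc}(R)|^{1/2-\epsilon}.
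\]
Here $|\mathrm{disc}(R)|\asymp t^2$. The unit group of $R$ has rank $d$, so $\ok^\times$ and $\lambda$ generate a subgroup of finite index. Hence $\mathrm{Reg}(R)\ll\log t$, and $|\mathrm{Pic}(R)|\gg t^{1-\epsilon}$ for every $\epsilon>0$.

Consider the invertible ideals $\mathfrak a$ of $R$ whose norm to $k$ has a generator $\rho$ with all $\rho^\sigma>0$. Their classes form a subgroup of $\mathrm{Pic}(R)$ of index at most the narrow class number of $k$. Such an $\mathfrak a$ is free over $\ok$, and it has a basis with exterior product $\rho\,(1\wedge\sqrt D)$. The Gram matrix of $\rho^{-1}\N_{F/k}$ in this basis is admissible and has determinant $-D$. It is integral because $\mathfrak a$ is locally principal.

An $\SL_2(\ok)$-equivalence between two of these matrices gives a proper similitude of $(F,\N_{F/k})$ that carries one ideal to the other. A proper similitude is the multiplication by an element of $F^\times$, so the two ideals have the same class.
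\end{proof}

Let $T$ be one of these matrices. Define $B_T=\prod_\p B_\p\subset X_T(\Af)$ as follows. If $\p\mid c$, then $B_\p$ consists of the pairs in $c^{-1}E_\p$. If $\p\nmid c$, it consists of the pairs in $E_\p$ that are linearly independent modulo $\p$. Independence is automatic when $\p\nmid cD$, so $B_T$ is compact and open. It is also $\Gamma$-invariant.

\begin{lemma}\label{lem:pairs}
The group $\Gamma(c)$ has $\gg t^{n-2-\epsilon}$ orbits on $X_T(k)\cap B_T$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:siegel}, it suffices to show that $\prod_\p\mu_{T,\p}(B_\p)\gg t^{-\epsilon}$. The primes dividing $c$ are covered by $(*)$.

Let $\p\nmid c$ have norm $q$. By Hensel's lemma, $\mu_{T,\p}(B_\p)$ is $q^{-(2n-1)}$ times the number of independent pairs in $E/\p E$ with Gram matrix $T$. Such pairs exist, because $E/\p E$ contains the orthogonal sum of two hyperbolic planes. Diagonalize $T$ modulo $\p$ and choose the two vectors in turn. The usual count of points on a quadric shows that the measure is $1+O(q^{-3/2})$ if $\p\nmid D$, and $1+O(q^{-1})$ if $\p\mid D$.

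So all the factors are bounded below by a fixed positive number, and the product over $\p\nmid D$ is $\gg1$. Since $D$ has $o(\log t)$ prime divisors, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Fix one matrix $T$ in each class given by Lemma \ref{lem:forms}. Let $X$ be the union of the corresponding sets $X_T(k)\cap B_T$. By the two lemmas, $\Gamma(c)$ has $\gg t^{n-1-2\epsilon}$ orbits on $X$. To $(x,y)\in X$ we associate
\[
s=t+c^3\,x\wedge y .
\]
This is a translation of the form \eqref{eq:translation}. It lies in $\Gamma(c)$, because $t\equiv1$ modulo $c$ and $x\wedge y\in c^{-2}\Qq$. The map $(x,y)\mapsto s$ is equivariant. It is therefore enough to show that the fiber over $s$ consists of $O(\log t)$ orbits of the cyclic group $\langle s\rangle$.

The element $s$ determines $x\wedge y$, and hence the plane $P$ of $x$ and $y$. The lattice $\ok x+\ok y$ is contained in $P\cap c^{-1}E$, with equality at all $\p\nmid c$. At $\p\mid c$ its index is bounded, since $D\in12\,\ok_\p^\times$. So there are $O(1)$ possibilities for this lattice.

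The bases of a given lattice with a given exterior product are $\SL_2(\ok)$-equivalent. Hence only one of our matrices $T$ occurs, and the bases with Gram matrix $T$ form one orbit of the group of proper isometries of the lattice. That group consists of units of $F$ of relative norm $1$, so it is $\pm\langle u\rangle$ for some $u>1$. The conjugates of $u$ other than $u^{\pm1}$ lie on the unit circle, and $u$ has degree at most $2d$. Only finitely many such algebraic integers lie in $(1,2]$, so $\log u\gg1$. Finally, $s$ acts on $P$ as $\lambda^{\pm2}$, which generates a subgroup of index $O(\log t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}}\label{sec:proofs}

Let $M'=\Delta_\tau\backslash\HS^n$. It is a congruence covering of $M$, since $\Gamma(ct)\subset\Delta_\tau\subset\Lambda$. By Proposition \ref{prop:index},
\begin{equation}\label{eq:volume}
\vol(M')\asymp t^{(n-1)/\beta_n}.
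\end{equation}

Let $s$ be one of the translations in Proposition \ref{prop:count}. Since $s+s^*=2t$ and $ss^*=1$,
\[
-s^2=1-2ts\in\Lambda(t).
\]
This is a translation with real part $1-2t^2$, so its length is $L$. Together with Proposition \ref{prop:systole} and \eqref{eq:volume}, this gives
\begin{equation}\label{eq:sys}
\sys(M')=L=4\log t+O(1)=\frac{4\beta_n}{n-1}\log\vol(M')+O(1).
\end{equation}

Let $\gamma$ be the primitive oriented closed geodesic of $M_0$ that underlies $s$. The group $\Lambda(t)$ is normal in $\Lambda$, so all the $\Lambda$-conjugates of $-s^2$ lie in $\Delta_\tau$. Hence every primitive closed geodesic of $M'$ above $\gamma$ has length at most $L$, and is therefore a systole. If $m$ is the degree of $M'\to M_0$, these systoles have total length $m\,\ell(\gamma)$. So there are at least $m\,\sys(M_0)/L$ of them.

Distinct conjugacy classes of the same length give distinct oriented geodesics $\gamma$. By Proposition \ref{prop:count} and \eqref{eq:volume},
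\[
\K(M')\gg t^{n-1-\epsilon}\,\frac{\vol(M')}{\log t}\gg t^{-2\epsilon}\,\vol(M')^{1+\beta_n}
\]
for every $\epsilon>0$.

Finally, $\tau$ can be chosen in $[Y,2Y]$ for any large $Y$. Given a large $v$, we can thus arrange by \eqref{eq:volume} that $v/C\leq\vol(M')\leq v$. Taking $M_v=M'$ proves Theorem \ref{thm:A}, and \eqref{eq:sys} is Theorem \ref{thm:B}. \qed

\section{Arbitrary congruence coverings}\label{sec:upper}

To prove Theorem \ref{thm:C} we must find a short element in an arbitrary congruence subgroup. We first find, in its adelic closure, two unipotent elements whose product has a small trace lying in $\ok$. We then conjugate this product into $G(k)$.

In this section $r\geq7$ is a fixed integer, and $\mu$ is the Haar probability measure on $\oh^r$.

\subsection{Inner products between large sets}

\begin{lemma}\label{lem:dot}
Let $S,S'\subset\oh^r$ be nonempty compact open sets, and fix a sign $\pm$. There are $x\in S$ and $x'\in S'$ such that $a=x\cdot x'$ lies in $\ok$ and
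\[
1\leq a\ll\big(\mu(S)\mu(S')\big)^{-\frac1{r-4}},\qquad0<\pm a^\sigma<1\ \text{ for all }\sigma .
\]
\end{lemma}

\begin{proof}
Put $m=\mu(S)\mu(S')$. Let $\rho$ be the image of the measure $\mu|_S\times\mu|_{S'}$ under the inner product. Let $\mathfrak d$ be the different of $k$. The characters of $\oh$ are the continuous extensions $\chi_\xi$ of $a\mapsto e^{2\pi i\,\mathrm{Tr}(\xi a)}$, for $\xi\in k/\mathfrak d^{-1}$.

If $\chi_\xi$ has conductor $\mathfrak c$, then $\xi\in(\mathfrak{cd})^{-1}$ and $\chi_\xi(x\cdot x')$ is a perfect pairing on $(\ok/\mathfrak c)^r$. The Cauchy--Schwarz inequality and Plancherel's formula give
\begin{equation}\label{eq:fourier}
|\widehat\rho(\xi)|\leq m^{1/2}\,\N(\mathfrak c)^{-r/2},\qquad\text{while}\quad\widehat\rho(0)=m .
\end{equation}
At most $\N(\mathfrak c)$ characters have conductor $\mathfrak c$. So the Fourier series of $\rho$ converges absolutely, and $\rho$ has a continuous density, which we also call $\rho$.

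Fix a smooth function $w\geq0$ on $\R^d$ with integral $1$ and with compact support in $(1,2)\times(\pm(0,1))^{d-1}$. For $Y\geq1$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{a\in\ok}w\big(a/Y,(a^\sigma)_\sigma\big)\rho(a)=\frac{Y}{\N(\mathfrak d)^{1/2}}\sum_{\xi\in k}\widehat\rho(\xi)\,\widehat w\big(-Y\xi,(-\xi^\sigma)_\sigma\big).
\end{equation}
In the sum on the right, the term $\xi=0$ equals $m$.

The points $(Y\xi,(\xi^\sigma)_\sigma)$ with $\xi\in(\mathfrak{cd})^{-1}$ form a lattice in $\R^d$. Taking the product of the coordinates, we see that its nonzero vectors have length $\gg(Y/\N(\mathfrak c))^{1/d}$. Put $h=r/2-2>1$. Since $|\widehat w(z)|\ll|z|^{-dh}$, the sum of $|\widehat w|$ over these nonzero vectors is $\ll(\N(\mathfrak c)/Y)^h$. By \eqref{eq:fourier}, the terms with $\xi\neq0$ contribute
\[
\ll m^{1/2}Y^{-h}\sum_{\mathfrak c}\N(\mathfrak c)^{-2}\ll m^{1/2}Y^{-h}.
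\]
Take $Y$ to be a large constant multiple of $m^{-1/(r-4)}$. Then \eqref{eq:poisson} is positive, so $\rho(a)>0$ for some $a\in\ok$ in the required range. This $a$ belongs to the support of $\rho$, which is contained in the compact set of inner products of elements of $S$ and $S'$.
\end{proof}

\subsection{Matrices of rank one in subgroups of small index}
Let $P=\mathrm M_r(\oh)\rtimes\SL_r(\oh)$, where $\SL_r(\oh)$ acts on the additive group $\mathrm M_r(\oh)$ by left multiplication. We bound an index from below by the size of an orbit of characters of an abelian normal subgroup. This device is familiar from \cite{LS74}.

\begin{lemma}\label{lem:rankone}
Let $H_1,H_2$ be open subgroups of $P$ of index at most $I$. For $x\in\oh^r$, let $Y_i(x)$ be the open subgroup of those $y\in\oh^r$ for which $xy^{\mathsf T}\in H_i\cap\mathrm M_r(\oh)$. There are a compact open set $S\subset\oh^r$ and a number $\kappa>0$ such that
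\[
\mu(Y_1(x))\,\mu(Y_2(x))\geq\kappa\ \text{ for all } x\in S,\qquad\kappa\,\mu(S)\gg I^{-\frac2{r-4}} .
\]
\end{lemma}

\begin{proof}
Let $Z_i$ be the finite group of characters of $\mathrm M_r(\oh)$ that are trivial on $H_i\cap\mathrm M_r(\oh)$. It is invariant under the projection $\overline H_i$ of $H_i$ to $\SL_r(\oh)$. So the $\SL_r(\oh)$-orbit of any $\chi\in Z_i$ has size at most
\[
[\SL_r(\oh):\overline H_i]\cdot|Z_i|=[P:H_i]\leq I .
\]

Let $K_\chi$ be the submodule of those $x\in\oh^r$ with $\chi(xy^{\mathsf T})=1$ for all $y$, and put $W=\oh^r/K_\chi$. A matrix fixes $\chi$ exactly when it fixes the quotient map $\oh^r\to W$. We now bound the orbit of this map from below.

If $W/\p W$ has dimension $j\leq r$, then $r$ random elements generate $W_\p$ with probability
\[
\prod_{0\leq l<j}\big(1-\N(\p)^{l-r}\big)\geq2^{-j}\geq|W_\p|^{-1}.
\]
Hence there are at least $|W|^{r-1}$ surjective module maps $\oh^r\to W$. The group $\mathrm{GL}_r(\oh)$ permutes them transitively, and the matrices congruent to $1$ modulo the annihilator of $W$ act trivially. This annihilator has norm at most $|W|$. So the surjections form at most $|W|$ orbits of $\SL_r(\oh)$, all of the same size. It follows that $|W|^{r-2}\leq I$, that is,
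\[
\mu(K_\chi)\geq I^{-1/(r-2)} .
\]

By orthogonality of characters, $\mu(Y_i(x))$ is the proportion of $\chi\in Z_i$ with $x\in K_\chi$. So the function $\Phi(x)=\mu(Y_1(x))\mu(Y_2(x))$ is locally constant, and its integral is the average of $\mu(K_{\chi_1}\cap K_{\chi_2})$ over $Z_1\times Z_2$. This average is at least $I^{-2/(r-2)}$.

Choose $\kappa$ to maximize $m=\kappa\,\mu\{\Phi\geq\kappa\}$, and let $S=\{\Phi\geq\kappa\}$. Then
\[
I^{-\frac2{r-2}}\leq\int_0^1\min\{1,m/z\}\,dz=m\Big(1+\log\frac1m\Big)\ll m^{\frac{r-4}{r-2}},
\]
which is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Let $r=\lfloor(n-2)/4\rfloor$. Since $n\geq30$, we have $r\geq7$ and $r-4\geq(n-21)/4$.

An anisotropic form over $k_\p$ has dimension at most $4$, so $V\otimes k_\p$ has Witt index at least $2r$. We can therefore fix vectors $u_i,u_i',v_i,v_i'\in V\otimes\Af$, for $1\leq i\leq r$, such that
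\[
\langle u_i,u_i'\rangle=\langle v_i,v_i'\rangle=\tfrac12
\]
and all other inner products among them vanish. At the primes not dividing $c$, we choose them in the unimodular lattice $E_\p$. For $x\in\oh^r$ write $u(x)=\sum x_iu_i$, and define $u'(x)$, $v(x)$, $v'(x)$ in the same way.

The elements $u_iv_j$ of the Clifford algebra commute and have square zero. The map $(X_{ij})\mapsto\prod_{i,j}(1+X_{ij}u_iv_j)$ embeds $\mathrm M_r(\oh)$ in $G(\Af)$, and it sends $xy^{\mathsf T}$ to $1+u(x)v(y)$. Let $\SL_r$ act in the standard way on the $u_i$, dually on the $u_i'$, and trivially on their orthogonal complement. This action lifts to $G$, because $\SL_r$ is simply connected. We obtain an embedding of $P$ in $G(\Af)$ attached to the pair $(u,v)$. The pairs $(u,v')$, $(u',v)$ and $(u',v')$ give three more. These four compact subgroups are fixed once and for all.

Now let $M'\to M$ be a congruence covering. Let $\Delta$ be the group of elements of $\Gamma$ whose image lies in $\pi_1(M')$, and let $H$ be its closure in $G(\Af)$. Then $H$ is open and $H\cap G(k)=\Delta$. Its index in the closure of $\Gamma$ is $\ll\vol(M')$. So $H$ meets each of the four copies of $P$ in a subgroup of index at most $I$, for some $I\ll\vol(M')$.

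Apply Lemma \ref{lem:rankone} to the pairs $(u,v)$ and $(u,v')$ to obtain $S$ and $\kappa$. Apply it to $(u',v)$ and $(u',v')$ to obtain $S'$ and $\kappa'$. By Lemma \ref{lem:dot}, there are $x\in S$ and $x'\in S'$ such that $a=x\cdot x'$ lies in $\ok$ and
\[
1\leq a\ll\big(\mu(S)\mu(S')\big)^{-\frac1{r-4}},\qquad-1<a^\sigma<0 .
\]
Put $p=u(x)$ and $p'=u'(x')$, and consider the open subgroups
\begin{align*}
Y&=\{y\in\oh^r:\ 1+p\,v(y)\in H\ \text{ and }\ 1+p'v(y)\in H\},\\
Y'&=\{y\in\oh^r:\ 1+p\,v'(y)\in H\ \text{ and }\ 1+p'v'(y)\in H\}.
\end{align*}
The measure of an intersection of two subgroups is at least the product of their measures. Hence $\mu(Y)\mu(Y')\geq\kappa\kappa'$. By Lemma \ref{lem:dot} again, there are $y\in Y$ and $y'\in Y'$ such that $b=y\cdot y'$ lies in $\ok$ and
\[
1\leq b\ll(\kappa\kappa')^{-\frac1{r-4}},\qquad0<b^\sigma<1 .
\]
Multiplying the two estimates and using Lemma \ref{lem:rankone}, we get
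\begin{equation}\label{eq:ab}
ab\ll I^{4/(r-4)^2}.
\end{equation}

The vector $z=v(y)+v'(y')$ is orthogonal to $p$ and $p'$, and $f(z)=b$. Since $p^2=0$, we have $1+pz=(1+p\,v(y))(1+p\,v'(y'))\in H$. Likewise $1+p'z\in H$, and its inverse is $1-p'z$. So $H$ contains
\[
(1+pz)(1-p'z)=1+w_1w_2,\qquad\text{where}\quad w_1=p-p',\quad w_2=z+bp'.
\]
The Gram matrix of the adelic pair $(w_1,w_2)$ is
\[
T=\begin{pmatrix}-a&ab/2\\ab/2&b\end{pmatrix},\qquad\det T=-ab\Big(1+\frac{ab}4\Big).
\]
Its entries lie in $k$, and it is admissible by our choice of signs.

By Section \ref{sec:siegel}, there are a pair $(\xi_1,\xi_2)\in X_T(k)$ and an element $g\in G(\Af)$ that carries it to $(w_1,w_2)$. By strong approximation, $g=h\gamma$ with $h\in H$ and $\gamma\in G(k)$. Then
\[
s=\gamma(1+\xi_1\xi_2)\gamma^{-1}=h^{-1}(1+w_1w_2)h\in G(k)\cap H=\Delta .
\]
Since $1+\xi_1\xi_2=(1+ab/2)+\xi_1\wedge\xi_2$, formula \eqref{eq:translation} shows that $s$ is a translation with $\cosh(\ell(s)/2)=1+ab/2$. By \eqref{eq:ab},
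\[
\sys(M')\leq2\log(2+ab)\leq\frac8{(r-4)^2}\log\vol(M')+O(1).
\]
As $r-4\geq(n-21)/4$, this proves the first inequality of Theorem \ref{thm:C}. The second follows from the first, from \eqref{eq:FBP}, and from $\sys(M')\geq\sys(M)$. \qed

\end{document}
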